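\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hatc}{\hat{\mathbb{C}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{C}_N}
\newcommand{\CP}{\mathcal{C}_P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\wid}{wd}
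\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\inte}{int}

\title[Domains with few aligned components]{Conformal uniformization of domains with few aligned components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a domain $\Omega\subset\hatc$ has a conformal map onto a circle domain which preserves point-components and non-trivial components, provided that the latter satisfy a \emph{packing condition} and an \emph{alignment condition}. The alignment condition is an $\ell^2$-bound for those components near which all components are almost parallel to one direction. It does not restrict the shapes of the components, which may all be segments. This extends theorems of Schramm, Esmayli--Rajala, and Li--Rajala. Under the packing condition we also prove a converse: the alignment condition is equivalent to a uniform transboundary capacity estimate, and to the validity of the conclusion for all domains assembled from rescaled finite pieces of $\Omega$.
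\end{abstract}
\maketitle

\section{Introduction}

A domain in the Riemann sphere $\hatc$ is a \emph{circle domain} if each of its complementary components is a closed disk or a point. Koebe \cite{Koe08} asked whether every domain can be mapped conformally onto a circle domain. He settled the finitely connected case \cite{Koe20}, and He and Schramm \cite{HS93} settled the countably connected case. A proof of the full conjecture was recently announced by OpenAI \cite{Ope26}.

Such a map may turn a point-component into a disk, or collapse a continuum to a point. This paper concerns the geometric conditions under which both can be avoided. We begin with some notation.

For a domain $G\subset\hatc$, let $\CP(G)$ be the set of \emph{point-components} of $\hatc\setminus G$, and $\CN(G)$ the set of the other, \emph{non-trivial}, components. Collapsing each component to a point gives a topological sphere $\hat G$, and a homeomorphism $f\colon G\to G'$ extends to a homeomorphism $\hat f\colon\hat G\to\hat G'$. We call a conformal map $f\colon\Omega\to D$ onto a circle domain a \emph{type-preserving uniformization} if
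\[
\hat f(\CN(\Omega))=\CN(D)\quad\text{and}\quad \hat f(\CP(\Omega))=\CP(D).
\]
We write $d(p)$ for the Euclidean diameter of $p$, and $\DD(a,r)$ for an open disk.

Schramm \cite{Sch95} found a type-preserving uniformization when the non-trivial components are uniformly fat. Esmayli and Rajala \cite[Theorem 1.3]{ER24} found one when they contain large quasitripods and satisfy a packing condition, and raised the problem of finding minimal assumptions. The following theorem of Li and Rajala contains both results.

\begin{theorem}[{\cite[Theorem 1.2]{LR26}}]\label{thm:LR}
Let $\Omega\ni\infty$ be a domain that satisfies Condition (i) of Theorem \ref{thm:main} below. Suppose that for some $\tau>0$ every $p\in\CN(\Omega)$ contains the vertices of a triangle of area at least $\tau d(p)^2$. Then $\Omega$ has a type-preserving uniformization.
\end{theorem}

The packing condition alone is not enough, as slit domains show; see \cite[Remark 6.2]{ER24} and \cite[Theorem 1.3]{LR26}. We prove that the only obstruction is the presence of many generations of thin components which are \emph{parallel to each other}. For a unit vector $e$, let $\wid_e(q)$ be the least width of a strip parallel to $e$ that contains $q$.

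\begin{definition}
Let $\cP$ be a family of disjoint non-degenerate continua in $\CC$. We call $p\in\cP$ \emph{$(e,\eps,R)$-aligned} if $d(p)\le R$ and
\[
\wid_e(q)\le\eps\diam(p\cup q)\quad\text{for every }q\in\cP\text{ with }\diam(p\cup q)\le R.
\]
\end{definition}

The choice $q=p$ is allowed. The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\hatc$ be a domain with $\infty\in\Omega$, and let $\cP=\CN(\Omega)$. Suppose that there are $N\ge1$ and $0<\eps\le1$ such that, for all $a\in\CC$, $R>0$ and unit vectors $e$,
\begin{itemize}
\item[(i)] $\card\{p\in\cP:\ d(p)\ge R,\ p\cap\DD(a,R)\ne\emptyset\}\le N$,
\item[(ii)] $\sum d(p)^2\le NR^2$, where the sum is over the $(e,\eps,R)$-aligned $p\in\cP$ that meet $\DD(a,R)$.
\end{itemize}
Then $\Omega$ has a type-preserving uniformization.
\end{theorem}

We refer to (i) as the \emph{packing condition} and to (ii) as the \emph{alignment condition}. In Theorem \ref{thm:LR} we have $\wid_e(p)\ge\tau d(p)$ for all $e$ and $p$, so the sum in (ii) is empty when $\eps<\tau$. To describe further cases, call $p$ \emph{$L$-crossed} if there is $q\in\CN(\Omega)$, possibly equal to $p$, with
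\[
\diam(p\cup q)\le L\,d(p)\quad\text{and}\quad\max\{\wid_e(p),\wid_e(q)\}\ge d(p)/L\ \text{ for all }e.
\]

\begin{corollary}\label{cor:crossed}
Let $\Omega\ni\infty$ satisfy (i). Suppose that there is $L\ge1$ such that, for all $a$ and $R$, the non-trivial components $p\subset\DD(a,R)$ which are not $L$-crossed satisfy $\sum d(p)^2\le LR^2$. Then $\Omega$ has a type-preserving uniformization.
\end{corollary}

The corollary covers uncountably connected slit domains with $\sum d(p)^2=\infty$; see Example \ref{ex:slits}.

We now explain in what sense (ii) is optimal. The hypotheses of \cite{Sch95,ER24,LR26} survive if we keep finitely many components, rescale them, and place such groups side by side. The next definition makes this precise.

\begin{definition}
Let $Q$ be a closed square and $\sigma\colon\CC\to(0,\infty)$ a $1$-Lipschitz function. The \emph{piece} of $\Omega$ in $Q$ with resolution $\sigma$ is
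\[
\cP(Q,\sigma)=\{p\in\CN(\Omega):\ p\subset\inte Q,\ d(p)\ge\min\nolimits_p\sigma\}.
\]
Under (i), pieces are finite. Take pieces $\cP(Q_n,\sigma_n)$ and similarities $\phi_n$ such that the squares $\phi_n(Q_n)$ are pairwise disjoint, omit $0$, and converge to $0$. The domain whose complementary components are $\{0\}$ and the sets $\phi_n(p)$, $p\in\cP(Q_n,\sigma_n)$, is a \emph{collage} of $\Omega$.
\end{definition}

\begin{proposition}\label{prop:stable}
If $\CN(\Omega)$ satisfies (i) and (ii), then so does every piece of $\Omega$, and so does $\CN(\Omega^*)$ for every collage $\Omega^*$ of $\Omega$. The constants are $\eps$ and $C(\eps)N$.
\end{proposition}

In the next theorem, $\capa_\cP(a,R)$ is the transboundary capacity of the annulus $\{R<|z-a|<2R\}$, defined in Section \ref{sec:energy}.

\begin{theorem}\label{thm:iff}
Let $\Omega\ni\infty$ satisfy (i). The following are equivalent.
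\begin{itemize}
\item[(a)] Condition (ii) holds with some constants.
\item[(b)] The capacities $\capa_\cP(a,R)$ are bounded uniformly over all $a\in\CC$, $R>0$, and pieces $\cP$ of $\Omega$.
\item[(c)] Every collage of $\Omega$ has a type-preserving uniformization.
\end{itemize}
\end{theorem}

Consequently, Theorem \ref{thm:main} contains every sufficient condition which implies packing and is inherited by collages. Packing is itself necessary for (b) (Remark \ref{rem:packing}), and it cannot be omitted from Theorem \ref{thm:main} by \cite[Proposition 6.1]{ER24}. The converse concerns all collages together. We do not characterize the individual domains that have a type-preserving uniformization.

We deduce Theorem \ref{thm:main} from a capacity estimate by the approximation scheme of \cite{Sch95} and \cite[Section 3]{ER24}. The idea that a component can pay for the smaller ones in its shadow is due to \cite{ER24}, and is developed further in \cite{LR26}. A segment casts no shadow in its own direction, so we argue differently. We let a linear function jump across a transversal component in order to lower its slope, treat one arc of directions at a time, and obtain a recursive inequality for the best constant.

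The converse uses collars around thin components, modeled on those of Hakobyan and Li \cite{HL23} for dyadic slits. Carleson sums over flat regions and Lipschitz stopping scales are borrowed from quantitative rectifiability \cite{Jon90,DS93}. For uniformization under conditions of a different kind, see \cite{KN26}.

Section \ref{sec:energy} collects the basic tools. In Section \ref{sec:main} we state the capacity estimate, Theorem \ref{thm:estimate}, and derive Theorem \ref{thm:main}. The estimate is proved in Section \ref{sec:estimate}, and Theorem \ref{thm:iff} in Section \ref{sec:necessity}. Section \ref{sec:pieces} contains the proofs of Proposition \ref{prop:stable} and Corollary \ref{cor:crossed}.

\section{Transboundary energy}\label{sec:energy}

We write $C$ for absolute constants and $C(\eps)$ for constants depending only on $\eps$. Squares are closed and may have any orientation. The side length of $Q$ is $\ell(Q)$, and $|X|$ is the area of $X$. A \emph{dyadic number} is an integer power of $2$.

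\subsection{Energy and capacity}
We use a function version of Schramm's transboundary modulus; compare \cite{Nta20,HPR26,Ope26}. A \emph{configuration} is a finite family $\cP$ of disjoint non-degenerate continua in $\CC$, none of which separates the plane. Then $G=\hatc\setminus\bigcup\cP$ is a domain.

Let $\cF(\cP)$ consist of the locally bounded functions $u\colon\CC\to\mathbb R$ which are locally Lipschitz in $G\cap\CC$. For $p\in\cP$, let $I_p(u)$ be the intersection of the closed convex hulls of $u(W)$ over all neighborhoods $W$ of $p$, and let $\osc_pu$ be the length of this interval. We set
\[
E(u;X)=\int_{G\cap X}|\nabla u|^2\,dA+\sum_{p\subset\inte X}(\osc_pu)^2,\qquad E(u)=E(u;\CC).
\]
The \emph{capacity} $\capa_\cP(a,R)$ is the infimum of $E(u)$ over the \emph{cutoffs for $\DD(a,R)$}, that is, over all $u\in\cF(\cP)$ with $0\le u\le 1$, $u=1$ on $\overline\DD(a,R)$, and $u=0$ outside $\DD(a,2R)$.

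\begin{remark}\label{rem:packing}
The pointwise Lipschitz constant of a cutoff, together with its oscillations, is admissible for the paths in $\hat G$ that cross the annulus. Thus a capacity bound implies the modulus bound of \cite[Theorem 3.1]{ER24}. It also implies packing, since a cutoff for $\DD(a,R/5)$ has oscillation $1$ at every $p$ with $d(p)\ge R$ that meets this disk.
\end{remark}

Let $f\colon G\to D$ be a conformal map onto a circle domain which fixes $\infty$, and let $\tilde u=u\circ f^{-1}$. Then $u$ and $\tilde u$ have the same Dirichlet integral. We regard every number in $I_p(u)$ as a value of $\tilde u$ at each point of the disk $\hat f(p)$. A line or circle $\Lambda$ meets each disk in a connected set. Hence, for almost every $\Lambda$ in a family of parallel lines or concentric circles, any two values of $\tilde u$ on $\Lambda$ differ by at most
\begin{equation}\label{eq:variation}
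V(u,\Lambda):=\int_{\Lambda\cap D}|\nabla\tilde u|\,ds+\sum_{\hat f(p)\cap\Lambda\ne\emptyset}\osc_pu.
\end{equation}

Next let $D\ni\infty$ be any domain and $\{\zeta_0\}\in\CP(D)$. By Zoretti's theorem, $\zeta_0$ is surrounded by arbitrarily small Jordan curves in $D$. We can therefore choose Jordan curves $\gamma_k\subset D$ and radii $t_k$, with $t_1$ as small as we like, such that
\begin{equation}\label{eq:annuli}
\gamma_k\text{ surrounds }\overline\DD(\zeta_0,2t_k)\quad\text{and}\quad\gamma_{k+1}\subset\DD(\zeta_0,t_k).
\end{equation}
Let $A_k=\{t_k\le|\zeta-\zeta_0|\le2t_k\}$. Pairwise disjoint closed disks $B$ that meet $A_k$ satisfy
\begin{equation}\label{eq:disks}
\sum_B\min\{\diam B,t_k\}^2\le36\,t_k^2,
\end{equation}
because $B\cap\overline\DD(\zeta_0,3t_k)$ contains a disk of diameter $\min\{\diam B,t_k\}$.

Lower bounds for the energy will come from the following lemma.

\begin{lemma}\label{lem:area}
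Let $X$ be a closed convex quadrilateral whose interior contains the configuration $\cP$, and let $u_1,u_2\in\cF(\cP)$. Suppose that $u_1\le0$ on one side of $X$ and $u_1\ge1$ on the opposite side, and that $u_2$ has the same property for the other two sides. Then $E(u_1;X)\,E(u_2;X)\ge1$.
\end{lemma}

\begin{proof}
Let $\Phi=(u_1,u_2)$ and $\delta>0$. Choose disjoint neighborhoods $W_p\subset\inte X$ of the sets $p$ such that $\Phi(W_p)$ lies in a rectangle $Y_p$ with sides $\osc_pu_i+\delta$. Interpolating in $W_p$ between $\Phi$ and a point of $Y_p$, we obtain a continuous map which equals $\Phi$ outside $\bigcup W_p$ and sends $W_p$ into $Y_p$. By the Poincar\'e--Miranda theorem, the image of $X$ covers $[0,1]^2$. The area formula gives
\[
1\le\int_{G\cap X}|\nabla u_1||\nabla u_2|\,dA+\sum_p|Y_p|.
\]
Let $\delta\to0$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Counting components}
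Let $\cP$ be a family satisfying (i), and fix $e$ and $\eps$. A \emph{witness} for $p\in\cP$ is a $q\in\cP$ with $\wid_e(q)>\eps\diam(p\cup q)$. We call $p$ \emph{$t$-tame} if $d(p)\le t$ and no witness has $\diam(p\cup q)\le t/2$.

Witnesses satisfy $d(q)>\eps d(p)$. So if $p$ has a witness, then by (i) it has a \emph{nearest} one, which minimizes $\diam(p\cup q)$. If $q$ is a nearest witness and $t$ is the dyadic number with $t/2<\diam(p\cup q)\le t$, then
\begin{equation}\label{eq:witness}
p\text{ is $t$-tame},\qquad d(q)\le t,\qquad\wid_e(q)>\eps t/2.
\end{equation}

\begin{lemma}\label{lem:count}
Let $I$ be a segment of length at most $\ell$.
\begin{enumerate}
\item The elements with $d(p)\le6\ell$ and $\dist(p,I)\le12\,d(p)$ satisfy $\sum d(p)^2\le CN\ell^2$.
\end{enumerate}
If (ii) also holds, then we have the following.
\begin{enumerate}
\setcounter{enumi}{1}
\item The $t$-tame elements that meet a given disk of radius $3t$ satisfy $\sum d(p)^2\le CNt^2$.
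\item The elements which, for some dyadic $t\le12\ell$, are $t$-tame and within distance $12t$ of $I$ satisfy $\sum d(p)^2\le CN\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $t$-tame element either has $t/2<d(p)\le t$ or is $(e,\eps,t/2)$-aligned. Cover the disk in (2) by $C$ disks of radius $t/2$, and apply (i) to the first kind and (ii) to the second. This proves (2). For $t\le12\ell$, the closed $12t$-neighborhood of $I$ is covered by $C\ell/t$ disks of radius $3t$. So the sum in (3) is at most $\sum_{t\le12\ell}CN\ell t\le CN\ell^2$. The same argument, with elements of the first kind only, gives (1).
\end{proof}

\section{Proof of the main result, Theorem \ref{thm:main}}\label{sec:main}

The main step is the following estimate, which we prove in Section \ref{sec:estimate}.

\begin{theorem}\label{thm:estimate}
If a configuration $\cP$ satisfies (i) and (ii), then $\capa_\cP(a,R)\le C(\eps)N$ for all $a\in\CC$ and $R>0$.
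\end{theorem}

Let $\Omega$ be as in Theorem \ref{thm:main}, scaled so that $\CC\setminus\Omega\subset\DD(0,1/2)$. The families $\cP_j=\{p\in\CN(\Omega):d(p)\ge1/j\}$ are pieces of $\Omega$. By Proposition \ref{prop:stable} and Theorem \ref{thm:estimate}, there is $M$ such that, for every $j$, every disk has a cutoff in $\cF(\cP_j)$ of energy at most $M$.

Koebe's theorem gives conformal maps $f_j(z)=z+O(1/z)$ from $\hatc\setminus\bigcup\cP_j$ onto circle domains $D_j$. By the classical covering theorem for such maps, $f_j(\{|z|>1\})\supset\{|\zeta|>2\}$. Hence, after passing to a subsequence, $f_j$ converges locally uniformly in $\Omega$ to a conformal map $f\colon\Omega\to D$.

Fix a component $p$ of $\hatc\setminus\Omega$. If $p$ is non-trivial, we consider only $j\ge1/d(p)$ and let $B_j$ be the disk $\hat f_j(p)$. If $p=\{a\}$, we let $B_j=\{f_j(a)\}$.

\begin{lemma}\label{lem:equi}
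For every $\delta>0$ there is a neighborhood $W$ of $p$ such that $\dist(f_j(z),B_j)\le\delta$ for all $z\in W\cap\Omega$ and all $j$.
\end{lemma}

\begin{proof}
Fix $a\in p$ and let $R_1=1/4$. Choose inductively $R_{k+1}<R_k/4$ so that no component other than $p$ meets both $\overline\DD(a,2R_{k+1})$ and $\CC\setminus\DD(a,R_k)$. This is possible because only finitely many components have diameter at least $R_k/2$.

Let $u_k\in\cF(\cP_j)$ be a cutoff for $\DD(a,R_k)$ of energy at most $M$, and let $u=(u_1+\dots+u_n)/n$. The gradients of the $u_k$ have disjoint supports, and for $p'\ne p$ at most one of the numbers $\osc_{p'}u_k$ is non-zero. So the energy of $u$, with the term of $p$ omitted, is at most $M/n$. Also, $u=0$ outside $\DD(0,1)$.

Let $z\in\Omega\cap\DD(a,R_n)$. Then $u=1$ on a segment from $z$ to $p$. Consider the lines $\Lambda$ that cross the shortest segment from $f_j(z)$ to $B_j$ orthogonally at an interior point. Each of them misses $B_j$ and separates it from $f_j(z)$. Hence $\tilde u$ takes the value $1$ on $\Lambda$. Since $\tilde u=0$ outside $\overline\DD(0,2)$, we have $V(u,\Lambda)\ge1$ for almost all these lines. Integrating,
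\[
\dist(f_j(z),B_j)\le\int_{D_j\cap\DD(0,2)}|\nabla\tilde u|\,dA+\sum_{p'\ne p}\diam(\hat f_j(p'))\osc_{p'}u\le C\sqrt{M/n},
\]
where we used that the disks $\hat f_j(p')\subset\overline\DD(0,2)$ are disjoint. Choose $n$ large, and let $W$ be the union of the disks $\DD(a,R_n)$ over $a\in p$.
\end{proof}

Along a subsequence, which may depend on $p$, the sets $B_j$ converge to a closed disk or a point $B$. Every point of $\partial\hat f(p)$ is a limit of points $f(z)$ with $\dist(z,p)\to0$. Lemma \ref{lem:equi} thus gives $\partial\hat f(p)\subset B$, and so $\hat f(p)\subset B$ by convexity. By Hurwitz's theorem, each point of $D$ has a neighborhood contained in $f_j(\Omega)$ for all large $j$. Therefore the connected set $B$ misses $D$, and $\hat f(p)=B$. We conclude that $D$ is a circle domain and that point-components correspond to points.

It remains to exclude that $p$ is non-trivial and $\hat f(p)=\{\zeta_0\}$. Suppose this happens. Choose $\gamma_k$ and $t_k$ as in \eqref{eq:annuli}, and let $J_k=f^{-1}(\gamma_k)$. These curves surround $p$. Fix a segment from $p$ to $J_1$, and cover it by disks $\DD(a_i,r)$, $1\le i\le L$, with $r=d(p)/5$.

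Given $n$, take $j$ so large that \eqref{eq:annuli} holds for $k\le n$ with the curves $f_j(J_k)$ in place of $\gamma_k$. Then $B_j\subset\DD(\zeta_0,t_n)$, and no complementary disk of $D_j$ meets two of the annuli $A_1,\dots,A_n$. Let $u_i\in\cF(\cP_j)$ be a cutoff for $\DD(a_i,r)$ of energy at most $M$.

For a circle $\Lambda\subset A_k$ centered at $\zeta_0$, let $X$ be the union of $f_j^{-1}(\Lambda\cap D_j)$ and the elements of $\cP_j$ whose disks meet $\Lambda$. Every path from $p$ to $J_1\cup\{\infty\}$ meets $X$. Hence $X$ meets some $\DD(a_i,r)$, and $\diam X\ge d(p)>4r$. For this $i$, the function $u_i$ takes both values $0$ and $1$ on $X$. So $\sum_iV(u_i,\Lambda)\ge1$ for almost every $\Lambda$.

Integrating over the radius and using \eqref{eq:disks} and the Cauchy--Schwarz inequality, we get $1\le CL\sum_iE_k(u_i)$. Here $E_k$ is the part of the energy that comes from $A_k$ and the disks meeting it. Summing over $k\le n$ yields $n\le CL^2M$, which is false for large $n$. Thus Theorem \ref{thm:main} follows from Theorem \ref{thm:estimate} and Proposition \ref{prop:stable}.

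\section{Proof of Theorem \ref{thm:estimate}}\label{sec:estimate}

Fix a configuration $\cP$ satisfying (i) and (ii). A $1$-Lipschitz function has oscillation at most $d(p)$ at $p$, but we have no bound for $\sum d(p)^2$. We will modify the function so that its slope is small where there are many generations of components. The loss of slope is made up by jumps across larger components.

\subsection{Weights}
For a square $Q$, let $\lambda_Q(z)=\dist(z,\CC\setminus Q)$. A \emph{weight} on $Q$ consists of a Borel function $\rho\colon G\cap Q\to[0,1]$ and numbers $\rho(p)\ge0$ for $p\subset\inte Q$. Its \emph{mass} is
\[
\|\rho\|^2=\int_{G\cap Q}\rho^2\,dA+\sum_{p\subset\inte Q}\rho(p)^2.
\]
We say that $\rho$ \emph{controls} a $1$-Lipschitz function $h$ on $Q$ if there is $v\colon Q\to\mathbb R$, called a \emph{replacement} of $h$, such that
\begin{itemize}
\item[(W1)] $|v-h|\le\lambda_Q$ on $Q$,
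\item[(W2)] $v$ is locally Lipschitz on $G\cap Q$, with $|\nabla v|\le\rho$ almost everywhere,
\item[(W3)] $\osc_pv\le\rho(p)$ for every $p\subset\inte Q$.
\end{itemize}
We say that $\rho$ controls a set $\Xi$ of vectors if it controls $z\mapsto\langle\xi,z\rangle$ for each $\xi\in\Xi$.

\begin{lemma}\label{lem:linear}
A weight that controls the unit circle controls all $1$-Lipschitz functions on $Q$.
\end{lemma}

\begin{proof}
Let $v_\xi$ replace $\langle\xi,\cdot\rangle$. With $\zeta$ and $\xi$ running over countable dense subsets of $Q$ and of the unit circle, a $1$-Lipschitz function satisfies $h(z)=\inf_\zeta\sup_\xi\,(h(\zeta)+\langle\xi,z-\zeta\rangle)$. Set
\[
v(z)=\inf_\zeta\sup_\xi\,\big(h(\zeta)+v_\xi(z)-\langle\xi,\zeta\rangle\big).
\]
Then (W1) is immediate. Each $v_\xi$ is $1$-Lipschitz on $B\cap Q$ for every disk $B\subset G$, so (W2) passes to countable suprema and infima. If $z,z'$ are close to $p\subset\inte Q$, then joining them to nearest points of $p$ shows that
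\[
|v_\xi(z)-v_\xi(z')|\le\rho(p)+\dist(z,p)+\dist(z',p)\quad\text{for all }\xi.
\]
This inequality passes to $v$ and gives (W3).
\end{proof}

\begin{proposition}\label{prop:weights}
Every square $Q$ carries a weight of mass at most $C(\eps)N|Q|$ that controls all $1$-Lipschitz functions.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:estimate}, assuming Proposition \ref{prop:weights}]
Let $h(z)=|z-a|$, and tile the plane by squares of side $R/10$. On the at most $C$ tiles that meet $\overline\DD(a,2R)$, let $v$ be a replacement of $h$ given by the proposition. Elsewhere let $v=h$. Then $v\in\cF(\cP)$ and $|v-h|\le R/20$. Thus
\[
u=\min\{1,\max\{0,7/2-2v/R\}\}
\]
is a cutoff for $\DD(a,R)$ that vanishes outside $\DD(a,9R/5)$.

Only the elements that meet $\DD(a,2R)$ contribute to $E(u)$. The gradient and the elements inside open tiles contribute at most $C(\eps)N$. The elements with $d(p)\ge R$ contribute at most $CN$ by (i). Every other element meets an edge of one of our tiles, and has $\osc_pv\le3d(p)$ by (W1). These contribute at most $CN$ by Lemma \ref{lem:count}(1).
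\end{proof}

We now set up the proof of Proposition \ref{prop:weights}. Let
\[
\eta=2^{-16}\eps^2,\qquad n=\lceil400/\eps\rceil.
\]
Partition the unit circle into arcs $\Theta_1,\dots,\Theta_m$, $m\le C/\eps$, with points $e_j\in\Theta_j$ such that $|\xi-e_j|\le\eps/8$ for $\xi\in\Theta_j$. For $1\le j\le m+1$, let
\[
\Xi_j=\bigcup_{i<j}(1-\eta)\Theta_i\ \cup\ \bigcup_{i\ge j}\Theta_i,\qquad M_j=\sup_Q\,\inf_\rho\frac{\|\rho\|^2}{|Q|},
\]
where the infimum is over the weights on $Q$ that control $\Xi_j$. We must bound $M_1$.

The weight with $\rho=1$ on $G\cap Q$ and $\rho(p)=d(p)$ shows that $M_1\le1+2\card\cP<\infty$. Lemma \ref{lem:linear} gives $M_j\le M_1$. Multiplying weights and replacements by $1-\eta$ gives $M_{m+1}\le(1-\eta)M_1$. We will prove that
\begin{equation}\label{eq:recursion}
M_j\le M_1-n^{-2}(M_1-M_{j+1})+C(\eps)N,\qquad1\le j\le m.
\end{equation}
This implies the proposition. Indeed, the numbers $\mu_j=M_1-M_j$ then satisfy $\mu_1=0$ and $\mu_{j+1}\le n^2(\mu_j+C(\eps)N)$, whence $\eta M_1\le\mu_{m+1}\le C(\eps)N$.

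For the rest of the section we fix $j$ and a square $Q$. Witnesses and tameness refer to $e=e_j$.

\subsection{Selecting obstacles}
An \emph{obstacle} is a pair $(q,r)$, where $q\in\cP$ and $r$ is dyadic, with
\[
d(q)\le r\quad\text{and}\quad\wid_e(q)>\eps r/2.
\]
There are finitely many obstacles. Choose $z_q\in q$ whose projection to $e^\perp$ is the midpoint of the projection of $q$, and a square $S(q,r)$ with center $z_q$ and side $8r$.

Go through the squares $S(q,r)\subset Q$ in order of decreasing size, and select each one that is disjoint from those already selected. Let $\mathcal S$ be the selected family. Divide each $S\in\mathcal S$ into $n^2$ congruent squares, called \emph{cells}. Call $p\subset\inte Q$ \emph{exposed} if it is not contained in the interior of a cell.

\begin{lemma}\label{lem:exposed}
The exposed elements satisfy $\sum d(p)^2\le CnN|Q|$.
\end{lemma}

\begin{proof}
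An exposed $p\subset\inte S$, $S\in\mathcal S$, meets one of the $2(n-1)$ segments that divide $S$. By Lemma \ref{lem:count}(1), these elements contribute at most $CnN\sum|S|\le CnN|Q|$. The $(e,\eps,2\ell(Q))$-aligned elements contribute at most $4N|Q|$ by (ii).

Let $p$ be any other exposed element. It has a nearest witness $q$, and \eqref{eq:witness} holds with $t\le4\ell(Q)$. So $(q,t)$ is an obstacle, and $p\subset S(q,t)$. If $S(q,t)\not\subset Q$, then $\dist(p,\partial Q)\le12t$. Otherwise $S(q,t)$ meets some $S\in\mathcal S$ with $\ell(S)\ge8t$. Since $p\not\subset\inte S$, the square $S(q,t)$ meets $\partial S$, and so $\dist(p,\partial S)\le12t$. By Lemma \ref{lem:count}(3), applied to the sides of $Q$ and of all $S\in\mathcal S$, these elements contribute at most $CN(|Q|+\sum|S|)\le CN|Q|$.
\end{proof}

In each $S=S(q,r)\in\mathcal S$ fix a cell containing $z_q$, the \emph{central cell}. We define a weight $\rho$ on $Q$ as follows.
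\begin{itemize}
\item On each central cell, use a weight that controls $\Xi_{j+1}$.
\item On every other cell, use a weight that controls all $1$-Lipschitz functions.
\item On the rest of $G\cap Q$, let $\rho=1$.
\item For exposed $p$, let $\rho(p)=n\,d(p)$.
\end{itemize}
By Lemmas \ref{lem:linear} and \ref{lem:exposed}, the weights on the cells can be chosen so that
\[
\|\rho\|^2\le C(\eps)N|Q|+\big(M_1-n^{-2}(M_1-M_{j+1})\big)\sum_{S\in\mathcal S}|S|.
\]
The factor in front of the sum is non-negative, and $\sum|S|\le|Q|$. Thus \eqref{eq:recursion} follows once we show that $\rho$ controls $\Xi_j$.

\subsection{Jumping across an obstacle}
Let $\xi\in\Xi_j$ and $h_0(z)=\langle\xi,z\rangle$. Suppose first that $\xi\notin\Theta_j$. Then $\xi\in\Xi_{j+1}$, so $h_0$ has a replacement on every cell. Let $v$ equal these replacements on the cells and $h_0$ elsewhere. Then $v$ satisfies (W1) and (W2). It satisfies (W3) because $\osc_pv\le3d(p)$ for exposed $p$, by (W1) on the cells.

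Now let $\xi\in\Theta_j$. Outside $\bigcup\mathcal S$ we again set $v=h_0$. Fix $S=S(q,r)\in\mathcal S$, let $b=\eps r/8$, and use the coordinates
\[
x=\langle i\xi,z-z_q\rangle,\qquad y=\langle\xi,z-z_q\rangle.
\]
The cells of $S$ have diameter $8\sqrt2\,r/n\le b/4$.

We have $q\subset\overline\DD(z_q,r)$. By the choice of $z_q$ and since $|\xi-e|\le\eps/8$, the continuum $q$ contains points with $x>b$ and points with $x<-b$. It therefore separates $\{y>r\}$ from $\{y<-r\}$ in the strip $\Sigma=\{|x|<b\}$. Let $U^+$ be the component of $\Sigma\setminus q$ that contains $\Sigma\cap\{y>r\}$, and let $U^-$ be the union of the other components. These sets are open, and $U^\pm\subset\{\pm y\ge-r\}$.

Let $\varphi\colon\mathbb R\to[0,1]$ be $(4/b)$-Lipschitz, with $\varphi(x)=1$ for $|x|\le b/4$ and $\varphi(x)=0$ for $|x|\ge b/2$. Define
\[
h^\pm=h_0\pm\eta\,\varphi(x)^2\max\{2r\mp y,0\}.
\]
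If $\pm y\ge2r$, then $h^\pm=h_0$. If $|y|<2r$, then almost everywhere
\[
|\nabla h^\pm|^2\le(1-\eta\varphi^2)^2+\Big(2\eta\varphi\cdot\frac4b\cdot4r\Big)^2\le1-\eta\varphi^2+2^{16}\eps^{-2}\eta^2\varphi^2=1.
\]
So $h^\pm$ is $1$-Lipschitz on the half-plane $\{\pm y\ge-2r\}$, which contains every cell of $S$ that meets $U^\pm$. On the central cell, \emph{both} $h^+$ and $h^-$ are affine with gradient $(1-\eta)\xi\in\Xi_{j+1}$.

Let $h=h^\pm$ on $U^\pm$ and $h=h_0$ elsewhere. We define $v$ on a cell $P$ of $S$ as follows.
\begin{itemize}
\item If $P$ misses $\{|x|\le b/2\}$, then $P$ is not central and $h=h_0$ on $P$. We let $v$ be a replacement of $h_0$ on $P$.
\item Otherwise $P\subset\Sigma$. If $P$ meets $U^\pm$, then the weight on $P$ controls $h^\pm$, with some replacement $v^\pm$. We let $v=v^\pm$ on $P\cap U^\pm$ and $v=h_0$ on $P\cap q$.
\end{itemize}
In both cases
\begin{equation}\label{eq:cell}
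|v-h|\le\lambda_P\quad\text{on }P.
\end{equation}

\subsection{Completion of the proof}
We check that $v$ is a replacement of $h_0$ on $Q$. By \eqref{eq:cell}, the definitions agree on the common edges of cells. At a point where $h\ne h_0$ we have $|x|\le b/2$ and $|y|\le2r$. There $\lambda_S\ge r$, while $|v-h_0|\le3\eta r+b/4\le r$. At the other points of $S$ we use \eqref{eq:cell} and $\lambda_P\le\lambda_S$. Hence
\begin{equation}\label{eq:square}
|v-h_0|\le\lambda_S\quad\text{on }S,
\end{equation}
which gives (W1).

Near any point of $G\cap P$, the restriction of $v$ to $P$ coincides with a single replacement. The cells fit together by \eqref{eq:cell} and \eqref{eq:square}, so (W2) holds. Here it is important that $v^+$ and $v^-$ are controlled by the same weight.

For (W3), let $p\subset\inte Q$. If $p$ is not contained in the interior of any $S\in\mathcal S$, then \eqref{eq:square} gives $\osc_pv\le3d(p)\le\rho(p)$. Suppose then that $p\subset\inte S$, with $S$ as above. If $d(p)>b/4=\eps r/32$, then $p$ is exposed, and \eqref{eq:square} gives
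\[
\osc_pv\le d(p)+8r\le(1+256/\eps)\,d(p)\le\rho(p).
\]

Finally, let $d(p)\le b/4$. Then $p\ne q$. Being connected, $p$ either misses $\{|x|\le b/2\}$ or lies in one of the sets $U^\pm$. In particular, $h$ is $1$-Lipschitz in a neighborhood of $p$. If $p$ is exposed, then \eqref{eq:cell} gives $\osc_pv\le3d(p)\le\rho(p)$. If $p$ lies in the interior of a cell, then $v$ coincides near $p$ with a single replacement, and again $\osc_pv\le\rho(p)$.

This proves \eqref{eq:recursion}, and with it Proposition \ref{prop:weights} and Theorem \ref{thm:estimate}.

\section{Necessity of the alignment condition, Theorem \ref{thm:iff}}\label{sec:necessity}

When (ii) fails, some pieces can be crossed with almost no energy.

\begin{proposition}\label{prop:cheap}
Suppose that $\CN(\Omega)$ satisfies (i), and that (ii) fails for every choice of constants. Then for every $\theta>0$ there are a piece $\cP=\cP(Q,\sigma)$, Cartesian coordinates $(x,y)$ parallel to the sides of $Q$, and $h\in\cF(\cP)$, such that $h=x$ outside $\inte Q$ and $E(h;Q)\le\theta|Q|$.
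\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:iff}, assuming Proposition \ref{prop:cheap}]
By Proposition \ref{prop:stable} and Theorems \ref{thm:estimate} and \ref{thm:main}, (a) implies (b) and (c). Suppose that (a) fails.

Take $\cP$ and $h$ from Proposition \ref{prop:cheap}. Cover the top side of $Q$ by three disks of radius $\ell(Q)/4$ centered on it, and let $u$ be a sum of cutoffs for these disks. Lemma \ref{lem:area}, applied to $u$ and $h/\ell(Q)$ plus a constant, gives $E(u)\ge1/\theta$. So one of the three capacities is at least $1/(9\theta)$, and (b) fails.

We now construct a collage. Cut $Y=\{|x|\le y,\ 0<y\le1\}$ along the lines $y=2^{-i}$ into trapezoids, and cut each trapezoid along a diagonal. This gives triangles $\Delta_1,\Delta_2,\dots$. Let $\alpha$ be the continuous function on $Y$ which is affine on each triangle, equals $0$ on $\{x=-y\}$, and equals $1$ on $\{x=y\}$.

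In the interior of $\Delta_i$, choose finitely many disjoint squares with a side parallel to $\nabla\alpha$, so that the integral of $|\nabla\alpha|^2$ over the rest of $\Delta_i$ is at most $2^{-i}$. Apply Proposition \ref{prop:cheap} with $\theta\int_{\Delta_i}|\nabla\alpha|^2\,dA\le2^{-i}$. Map $Q$ onto each chosen square by a similarity $\phi$ for which $\alpha\circ\phi=c+c'x$ with constants $c,c'$. On this square let $\psi=(c+c'h)\circ\phi^{-1}$, and on the rest of $Y$ let $\psi=\alpha$. The copies of the pieces define a collage $\Omega^*$, and
\[
\sum_iE(\psi;\Delta_i)\le\sum_i2^{1-i}=2.
\]

Suppose that $f\colon\Omega^*\to D$ is a conformal map onto a circle domain, with $f(\infty)=\infty$ and $\hat f(\{0\})=\{\zeta_0\}$. Choose $\gamma_k$ and $t_k$ as in \eqref{eq:annuli}, so that $\DD(\zeta_0,2t_1)$ misses the image of the top side of $Y$. Let
\[
g(\zeta)=\frac1n\sum_{k=1}^n\min\{1,\max\{0,2-|\zeta-\zeta_0|/t_k\}\}.
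\]
Let $u=g\circ f$ on $\Omega^*$, and on each complementary component let $u$ equal one of its cluster values there. No complementary disk of $D$ meets two of the annuli $A_k$. So \eqref{eq:disks} shows that $u$ has energy at most $C/n$.

The trapezoid $X=Y\cap\{y\ge2^{-i}\}$ meets finitely many complementary components of $\Omega^*$, and they lie in its interior. We have $u=0$ on its top side, and $u=1$ on its bottom side if $i$ is large. Lemma \ref{lem:area}, which uses only the values on $X$, gives $1\le E(\psi;X)E(u;X)\le C/n$. This is false for large $n$. Hence every conformal map of $\Omega^*$ onto a circle domain sends $\{0\}$ to a disk, and (c) fails.
\end{proof}

We turn to the proof of Proposition \ref{prop:cheap}. Let $N$ be the constant in (i). Fix an integer $k\ge12$ and let $\eps=k^{-2}$. We will find $h$ with $E(h;Q)\le CN|Q|/k$.

\subsection{An extremal square}
Given any $N'$, there are $a$, $R$, $e$ and a finite family $\mathcal A$ of $(e,\eps,R)$-aligned components meeting $\DD(a,R)$, such that $\sum_{\mathcal A}d(p)^2>N'R^2$. Choose coordinates in which $e$ is vertical, so that $\wid(q):=\wid_e(q)$ is the horizontal extent of $q$. For $\delta>0$, let
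\[
\sigma_\delta(z)=\max\Big\{\delta,\ \min_{p\in\mathcal A}\big(d(p)+\dist(z,p)\big)\Big\},\qquad
K(\delta)=\sup_Q\frac1{|Q|}\sum_{q\in\cP(Q,\sigma_\delta)}d(q)^2.
\]
Here $Q$ runs over the axis-parallel squares with $\ell(Q)\le R/4$. If $q$ belongs to such a piece, then $\diam(p\cup q)\le2d(q)\le R$ for some $p\in\mathcal A$. Since $p$ is aligned,
\begin{equation}\label{eq:thin}
\wid(q)\le2k^{-2}d(q).
\end{equation}

We have $K(R)=0$, and (i) gives $K(\delta/2)\le K(\delta)+CN$. Cover $\DD(a,2R)$ by a grid of $16^2$ squares of side $R/4$, and apply Lemma \ref{lem:count}(1) to the grid lines. This shows that $N'\le16K(\delta)+CN$ when $\delta\le\min_{\mathcal A}d(p)$. So, if $N'$ is large enough, we can fix $\delta$ with
\[
Nk^3\le K:=K(\delta)\le CNk^3.
\]
We then fix $Q$ so that $\cP_0=\cP(Q,\sigma_\delta)$ satisfies
\begin{equation}\label{eq:extremal}
(K-1)|Q|\le\sum_{q\in\cP_0}d(q)^2\le K|Q|.
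\end{equation}

\subsection{Collars}
Let $H_p$ be the vertical extent of $p\in\cP_0$, and let $s_p=H_p/k$. By \eqref{eq:thin}, we have $H_p\ge d(p)/2$ and $\wid(p)\le s_p/3$. The \emph{collar} $T_p$ is the closed axis-parallel rectangle of height $H_p$ and width $s_p$ which is concentric with the smallest axis-parallel rectangle containing $p$. It is a stack of $k$ squares. The continuum $p$ lies in its middle third and joins its top and bottom sides.

Go through the collars $T_p\subset Q$ in order of decreasing height, and select each one that is disjoint from those already selected. Let $U$ be the union of the selected collars. We claim that
\begin{equation}\label{eq:cover}
|Q\setminus U|\le C|Q|/k.
\end{equation}

If $T_q\not\subset Q$, then $\dist(q,\partial Q)\le2d(q)$. By Lemma \ref{lem:count}(1), such elements contribute at most $CN|Q|$ to the sum in \eqref{eq:extremal}. For every other $q\in\cP_0$, the collar $T_q$ meets a selected $T_p$ with $H_p\ge H_q$. Fix this $T_p$. The elements $q$ inside the $k$ open squares of $T_p$ contribute at most $K|T_p|$, by the definition of $K$. The rest satisfy $d(q)\le2H_p$, and lie within distance $2d(q)$ of one of the $k+3$ segments that bound these squares. By Lemma \ref{lem:count}(1), they contribute at most $CNkH_p^2=CNk^2|T_p|$. Altogether,
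\[
(K-1)|Q|\le K|U|+CNk^2|Q|.
\]
Since $K\ge Nk^3$, this proves \eqref{eq:cover}.

The top and bottom squares of a selected collar are its \emph{caps}. The union $Z$ of all caps has area $|Z|\le2|Q|/k$. We define
\[
\sigma(z)=\max\{\sigma_\delta(z),\dist(z,\CC\setminus Z)\},\qquad\cP=\cP(Q,\sigma)\subset\cP_0.
\]
If $T_p$ is selected, then $\dist(z,\CC\setminus Z)\le s_p\le d(p)$ on $p$, and so $p\in\cP$.

\subsection{The function and its energy}
Let $T_p=[x_-,x_+]\times[y_-,y_+]$ be a selected collar. Let $T^-$ be the component of $T_p\setminus p$ that contains the left side, and let $T^+$ be the union of the other components. Then $T^+$ contains the right side. Define
\[
h=x+\chi(y)(x_\pm-x)\ \text{ on }T^\pm,\qquad\chi(y)=\min\Big\{1,\frac{y-y_-}{s_p},\frac{y_+-y}{s_p}\Big\}.
\]
We do this in every selected collar, and let $h=x$ at all other points. Both formulas define $2$-Lipschitz functions on $T_p$, with values in $[x_-,x_+]$, which are constant outside the caps. Since $p$ lies in the middle third,
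\begin{equation}\label{eq:close}
|h(z)-x|\le\min\{s_p,\,2\dist(z,\partial T_p)\}\quad\text{on }T_p.
\end{equation}
Thus $h\in\cF(\cP)$, $h=x$ outside $\inte Q$, and
\begin{equation}\label{eq:gradient}
\int_{G\cap Q}|\nabla h|^2\,dA\le|Q\setminus U|+4|Z|\le C|Q|/k.
\end{equation}

For $q\in\cP$, let $\nu(q)$ be the maximum of $\min\{d(q),\ell(P)\}$ over the caps $P$ that meet $q$, with $\nu(q)=0$ if there are none. We claim that
\begin{equation}\label{eq:osc}
\osc_qh\le5\wid(q)+4\nu(q).
\end{equation}
If $q$ lies in the interior of a selected collar, then $h$ is given near $q$ by one of the two formulas, and $\osc_qh\le2\nu(q)$. Otherwise $q$ meets the boundary of every selected collar $T_p$ that it meets. If $q$ meets a cap of $T_p$, then \eqref{eq:close} gives $|h-x|\le2\nu(q)+2\dist(z,q)$ on $T_p$. If not, then $q$ meets a vertical side of $T_p$, and $|h-x|\le2\wid(q)+2\dist(z,q)$ on $T_p$. Since $\osc_qx=\wid(q)$, we obtain \eqref{eq:osc}.

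By \eqref{eq:thin} and \eqref{eq:extremal},
\[
\sum_{q\in\cP}\wid(q)^2\le4k^{-4}K|Q|\le CN|Q|/k.
\]
If $q\in\cP$ meets a cap $P$, then $\dist(q,\partial P)\le d(q)$. Indeed, either $q$ meets $\partial P$, or $q\subset\inte P$ and $d(q)\ge\min_q\sigma\ge\dist(q,\partial P)$. We apply Lemma \ref{lem:count}(1) to such $q$ with $d(q)\le\ell(P)$, and (i) to the larger ones. Summing over the caps gives
\[
\sum_{q\in\cP}\nu(q)^2\le CN|Z|\le CN|Q|/k.
\]
Together with \eqref{eq:gradient} and \eqref{eq:osc}, these bounds yield $E(h;Q)\le CN|Q|/k$. This proves Proposition \ref{prop:cheap}.

\section{Pieces and collages, proof of Proposition \ref{prop:stable}}\label{sec:pieces}

\subsection{Pieces}
Let $\cP=\cP(Q,\sigma)$. Condition (i) passes to subfamilies. Condition (ii) needs a proof, since deleting components may delete witnesses. Consider the elements $p$ which meet $\DD(a,R)$ and are $(e,\eps,R)$-aligned in $\cP$. Those that are also aligned in $\CN(\Omega)$ contribute at most $NR^2$.

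Every other such $p$ has a nearest witness $q$ in $\CN(\Omega)$, with $\diam(p\cup q)\le R$ and $q\notin\cP$. Let $t<2R$ be as in \eqref{eq:witness}; tameness now refers to $\CN(\Omega)$. If $q\not\subset\inte Q$, then $p$ is within distance $t$ of $\partial Q\cap\overline\DD(a,2R)$. This set consists of at most four segments of length at most $4R$. By Lemma \ref{lem:count}(3), these elements $p$ contribute at most $CNR^2$.

In the remaining case, $\sigma>d(q)>\eps t/2$ on $q$. Since $\min_p\sigma\le d(p)\le t$, we also have $\sigma\le2t$ on $q$. Choose a point $z(p)\in q$. Then
\[
\DD(z(p),\eps t/4)\subset X_t:=\{z\in\DD(a,3R):\ \eps t/4\le\sigma(z)\le3t\}.
\]
For fixed $t$, a maximal $t$-separated subset of the points $z(p)$ therefore has at most $C|X_t|/(\eps t)^2$ elements. The disks of radius $3t$ around these points meet all the corresponding $p$. By Lemma \ref{lem:count}(2), these $p$ contribute at most $CN\eps^{-2}|X_t|$. Each point lies in $X_t$ for at most $C(\eps)$ dyadic numbers $t$, so the sum over $t$ is at most $C(\eps)NR^2$. This proves (ii) for $\cP$.

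\subsection{Collages}
A disk of radius $R$ meets at most $C$ pairwise disjoint squares of side greater than $R/2$. This gives (i) for collages, since an element with $d(p)\ge R$ lies in such a square.

An element which is aligned in the collage is aligned in its own copy of a piece. So the squares of side greater than $R/2$ contribute at most $C(\eps)NR^2$ to the sum in (ii). In a square of side $\ell\le R/2$, every $(e,\eps,R)$-aligned element is $(e,\eps,2\ell)$-aligned, so this square contributes at most $C(\eps)N\ell^2$. The squares of this kind that meet $\DD(a,R)$ are disjoint subsets of $\DD(a,2R)$. Summing over them completes the proof of Proposition \ref{prop:stable}.

\subsection{Crossed components}
\begin{proof}[Proof of Corollary \ref{cor:crossed}]
Let $\eps=1/(2L^2)$. An $L$-crossed component with $d(p)\le R/L$ is not $(e,\eps,R)$-aligned. The components with $R/L<d(p)\le R$ that meet $\DD(a,R)$ contribute at most $CNL^2R^2$ to the sum in (ii), by (i). The remaining aligned components lie in $\DD(a,2R)$ and are not $L$-crossed, so they contribute at most $4LR^2$. Thus Theorem \ref{thm:main} applies.
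\end{proof}

\begin{example}\label{ex:slits}
In \cite[Example 6.3]{ER24}, the complement of the domain consists of a Cantor set of positive area and of disjoint plus signs, one in each square of the Cantor construction. The plus signs satisfy (i), and the sum of their squared diameters diverges.

Replace the plus sign with center $z$ and diameter $\ell$ by the two segments $z+[-\ell/2,\ell/2]$ and $z+i[\ell/4,\ell/2]$. The new domain is uncountably connected and satisfies (i). All its non-trivial complementary components are segments, and $\sum d(p)^2=\infty$. Every segment is $6$-crossed, so Corollary \ref{cor:crossed} gives a type-preserving uniformization.

If we keep only the horizontal segments, then (ii) fails. Theorem \ref{thm:iff} then produces a countably connected slit domain which satisfies (i) and has no type-preserving uniformization. This recovers \cite[Theorem 1.3]{LR26}.
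\end{example}

\end{document}
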